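\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\Zar}{{\operatorname{Zar}}}
\newcommand{\cdh}{{\operatorname{cdh}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
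\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{qn}{Question}

\begin{document}

\title[Coniveau and indecomposable $(n,1)$-cycles]{The coniveau filtration and indecomposable $(n,1)$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn computed the torsion of indecomposable $(2,1)$-cycles on a smooth projective variety in terms of its Brauer group. We extend this theorem to $(n,1)$-cycles on a variety of dimension $d$ when $n\le 3$ or $n\ge d$, and we show that the extension is false for every other pair $(n,d)$. We also determine the exact range in the other bidegrees of motivic cohomology. The counterexamples are decomposable torsion cycles which are not products with a root of unity. The \'etale analogue holds for all $n$.
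\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of exponential characteristic $p$, and let $X$ be a smooth projective $k$-variety of dimension $d$. For $i<2n$, consider the product
\begin{equation}\label{eqtheta}
\theta:H^{i-1}(X,\Z(n-1))\otimes k^*\to H^i(X,\Z(n))=CH^n(X,2n-i).
\end{equation}
A class in its image is \emph{decomposable}. We denote its cokernel by $H^i_\ind(X,\Z(n))$, or by $CH^n_\ind(X,1)$ when $i=2n-1$.

In the \'etale topology, $\Q_l/\Z_l(n)$ means $\varinjlim\mu_{l^s}^{\otimes n}$ for a prime $l\ne p$. For $l=p$ it means $\nu_\infty(n)[-n]$, where $\nu_\infty(n)$ is the direct limit of the logarithmic Hodge-Witt sheaves of weight $n$. The sum over all primes is $\Q/\Z(n)$. We write $\sH^q$ for the Zariski sheaf associated to $H^q_\et$, $N^\bullet$ for the coniveau filtration and $\{l\}$ for $l$-primary torsion.

In \cite[Th. 1]{kahn}, Kahn proved that $CH^2_\ind(X,1)\{l\}$ is isomorphic to $\Br(X)\{l\}(1)$ for $l\ne p$, and to $H^2_\et(X,\Q_p/\Z_p(2))$ for $l=p$. Taken together, these statements read
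\[H^0(X,\sH^2(\Q/\Z(2)))\iso CH^2_\ind(X,1)_\tors.\]
This is the case $n=2$ of the following result.

\begin{thm}\label{t1}
Let $n\ge 2$.\\
a) There are natural surjections
\begin{align*}
\beta&:H^{n-2}(X,\sH^n(\Q/\Z(n)))\to CH^n_\ind(X,1)_\tors,\\
\lambda&:CH^n_\ind(X,1)\{l\}\to \gr_N^{n-2}H^{2n-2}_\et(X,\Q_l/\Z_l(n))\qquad (l\ne p).
\end{align*}
b) They are bijective if $n\le 3$ or $n\ge d$. In particular, they are bijective for all $n$ if $d\le 4$.
\end{thm}

Thus, away from $p$, the torsion of $CH^n_\ind(X,1)$ always lies between the terms $E_2^{n-2,n}$ and $E_\infty^{n-2,n}$ of the Bloch-Ogus spectral sequence.

\begin{cor}\label{c1}
Suppose $d\ge 2$.\\
a) For $l\ne p$, the group $CH^d_\ind(X,1)\{l\}$ is Pontryagin dual to the group of classes in $H^2_\et(X,\Z_l)$ which vanish on every curve.\\
b) In characteristic zero, $CH^n_\ind(X,1)$ contains $(\Q/\Z)^{b_2-\rho}$ for all $n$ with $2\le n\le d$, where $\rho$ is the Picard number of $X$.
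\end{cor}

One would like $\beta$ to be bijective for all $n$. This fails in every case left out by Theorem \ref{t1}:

\begin{thm}\label{t2}
If $4\le n<d$, there is a smooth projective complex variety of dimension $d$ for which $\Ker\beta$ contains $\Q/\Z$.
\end{thm}

Both theorems come from a statement about all bidegrees. Note that $N^{n-1}H^{i-1}_\et=0$ for $i<2n-1$.

\begin{thm}\label{t3}
Let $n\ge 1$ and $i<2n$.\\
a) For $l\ne p$ there is a natural surjection
\[\lambda:H^i_\ind(X,\Z(n))\{l\}\to
\frac{N^{i-n-1}H^{i-1}_\et(X,\Q_l/\Z_l(n))}{N^{n-1}H^{i-1}_\et(X,\Q_l/\Z_l(n))}.\]
b) Suppose that $i\le n+2$ or $n\ge d$. Then:
\begin{itemize}
\item[(i)] $\lambda$ is bijective;
\item[(ii)] every decomposable torsion class in $H^i(X,\Z(n))$ has the form $\theta(b\otimes\zeta)$ with $\zeta$ a root of unity;
\item[(iii)] if $p>1$, then $H^i_\ind(X,\Z(n))\{p\}\simeq H^{i-n-1}_\Zar(X,\nu_\infty(n))$.
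\end{itemize}
c) Suppose that $i>n+2$ and $n<d$. There is a smooth projective complex $d$-fold on which {\rm (ii)} fails for $l$-primary torsion, for all primes $l$. For each $l$, there is also one on which {\rm (i)} fails.
\end{thm}

The restriction on $n$ disappears in the \'etale topology, and smoothness is unnecessary in Kahn's theorem away from $p$. Let $\Br^r(X)=H^{2r+1}_\et(X,\Z(r))$ be the higher Brauer groups, so that $\Br^1=\Br$.

\begin{thm}\label{t4}
a) Let $H^{2n-1}_{\et,\ind}(X,\Z(n))$ be the cokernel of the \'etale analogue of \eqref{eqtheta}. For all $n\ge 2$,
\[H^{2n-1}_{\et,\ind}(X,\Z(n))\{l\}\simeq
\begin{cases}
\Br^{n-1}(X)\{l\}(1)&\text{if $l\ne p$,}\\
H^{2n-2}_\et(X,\Q_p/\Z_p(n))&\text{if $l=p$.}
\end{cases}\]
b) Let $X$ be any proper $k$-scheme, and use the motivic cohomology of Elmanto and Morrow \cite{em}. For $l\ne p$,
\[H^3_\ind(X,\Z(2))\{l\}\simeq H^2_\et(X,\G_m)\{l\}(1).\]
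\end{thm}

The positive results use the weight argument of Bloch \cite{bloch} and Colliot-Th\'el\`ene--Raskind \cite{ctr}, extended to $p$-torsion by Gros and Suwa \cite{gs}. Its consequences for the torsion of the \emph{whole} group $H^i_\et(X,\Z(n))$, and hence of $H^i(X,\Z(n))$ in the range of Theorem \ref{t3} b), are known: see \cite[Prop. 1]{kahn}, \cite{rs,geisser2,kahn2,ct} and \cite[\S 2]{az}. What we add is the determination of the decomposable torsion, by an argument which is shorter than that of \cite{kahn} and does not use the Hodge index theorem. The failure of (i) in Theorem \ref{t3} c) follows at once from the work of Alexandrou and Zhou \cite{az}.

The main work lies in the failure of (ii), which gives Theorem \ref{t2}. It is easy to make (ii) fail on an open surface. To move this to a projective variety, we multiply by a family of Ceresa cycles which vanishes at infinity. The resulting class is detected by degeneration, in the spirit of Schoen \cite{schoen}. This uses the non-divisibility of the Ceresa cycle, proved by Totaro \cite{totaro} with the method of Bloch and Esnault \cite{be}.

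We prove nothing about the rank of $H^i_\ind(X,\Z(n))$, which is the subject of \cite[Question 1]{kahn}. Our counterexamples are in characteristic zero and need transcendental parameters, which leaves open:

\begin{qn}
Is $\beta$ bijective for all $n$ when $k=\bar\Q$ or $k=\bar\F_p$?
\end{qn}

\section{Proof of Theorem \ref{t1}}\label{s1}

For every prime $l$ we have a Bockstein sequence
\begin{multline}\label{eqbock}
0\to H^j(X,\Z(n))\otimes\Q_l/\Z_l\to H^j(X,\Q_l/\Z_l(n))\\
\by{\delta} H^{j+1}(X,\Z(n))\{l\}\to 0.
\end{multline}
Let $\epsilon:X_\et\to X_\Zar$ be the change of topology. By \cite{voe,gl2} for $l\ne p$ and \cite{gl1} for $l=p$, there is an isomorphism, compatible with products,
\begin{equation}\label{eqbl}
\Q_l/\Z_l(n)_\Zar\simeq \tau_{\le n}R\epsilon_*\Q_l/\Z_l(n).
\end{equation}
The resulting map $\cl:H^j(X,\Q_l/\Z_l(n))\to H^j_\et(X,\Q_l/\Z_l(n))$ has the following properties.
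\begin{itemize}
\item[(A)] It is injective if $j\le n+1$, by \eqref{eqbl}. It is bijective if $n\ge d$, by \cite[Th. 3.1]{geisser1}; for $l\ne p$ this is just the vanishing of $\sH^q$ for $q>d$.
\item[(B)] For $l\ne p$ its image is $N^{j-n}H^j_\et(X,\Q_l/\Z_l(n))$. Indeed, the Leray filtration of $\epsilon$ is the coniveau filtration \cite{bo,par}.
\end{itemize}

We use weights in the following form.

\begin{lemma}\label{lweight}
Suppose that $X$ is defined over a finitely generated field $k_0$ with algebraic closure $k$. Let $G=\Aut(k/k_0)$ and $j\ne 2n$. Then $H^j_\et(X,\Q_l/\Z_l(n))^G$ contains no nonzero divisible subgroup. If $l\ne p$, the same is true of $Q^G$ for every quotient $Q$ of the $G$-module $H^j_\et(X,\Q_l/\Z_l(n))$.
\end{lemma}

\begin{proof}
Let $l\ne p$. Spread $X$ out to a smooth projective scheme over a normal $\Z[1/l]$-scheme of finite type with function field $k_0$. Let $\phi\in G$ lift a Frobenius element at a closed point, and let $P\in\Z_l[T]$ be its characteristic polynomial on $H^j_\et(X,\Q_l(n))$. This space is pure of weight $j-2n\ne 0$ \cite{deligne}, so $P(1)\ne 0$. The group $H^j_\et(X,\Q_l/\Z_l(n))$ contains $H^j_\et(X,\Z_l(n))\otimes\Q_l/\Z_l$ with finite index, so it is killed by $l^eP(\phi)$ for some $e$. Hence $Q^G$ is killed by $l^eP(1)$.

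Let $l=p$. The groups $H^*_\et(X,\Z_p(n))$ are finitely generated over $\Z_p$ modulo a subgroup of finite exponent \cite[Ch. IV, Th. 3.3]{ir}. Therefore the maximal divisible subgroup of $H^j_\et(X,\Q_p/\Z_p(n))$ is $H^j_\et(X,\Z_p(n))\otimes\Q_p/\Z_p$, and its Tate module embeds in $H^j_\et(X,\Q_p(n))$. This space has no nonzero $G$-invariants by \cite[II.2.3]{gs}; see also the proof of \cite[Prop. 1]{kahn}.
\end{proof}

Fix $i<2n$, let $\mu\subset k^*$ be the group of roots of unity, and put
\begin{gather*}
A=H^{i-1}(X,\Z(n-1)),\qquad H=H^i(X,\Z(n)),\\
D=\theta(A\otimes k^*),\qquad D_0=\theta(A\otimes\mu)\subseteq D_\tors.
\end{gather*}
As $\mu$ is an increasing union of cyclic groups, $D_0$ is the set of products $b\cdot\zeta$ with $b\in A$ and $\zeta\in\mu$. So assertion (ii) of Theorem \ref{t3} says that $D_0=D_\tors$. The group $D$ is divisible, hence a direct summand of $H$, and
\begin{equation}\label{eqtors}
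H^i_\ind(X,\Z(n))_\tors=H_\tors/D_\tors.
\end{equation}

Part a) of the next proposition is the classical construction of Bloch's map.

\begin{prop}\label{pkey}
Let $l$ be any prime.\\
a) For $j\ne 2n$, the map $\cl$ vanishes on $H^j(X,\Z(n))\otimes\Q_l/\Z_l$. In particular, there is a unique homomorphism
\[\lambda_0:H\{l\}\to H^{i-1}_\et(X,\Q_l/\Z_l(n))\]
such that $\lambda_0\circ\delta=\cl$.\\
b) We have $\lambda_0(D\{l\})=\lambda_0(D_0\{l\})$.
\end{prop}

\begin{proof}
Finitely many motivic cohomology classes, and finitely many relations between them, are defined over a finitely generated field $k_0$. All our maps commute with extension of the algebraically closed base field. When dealing with a given class we may therefore assume that we are in the situation of Lemma \ref{lweight}, with the data defined over $k_0$.

a) If $\xi\in H^j(X,\Z(n))$ is defined over $k_0$, then $\cl(\xi\otimes\Q_l/\Z_l)$ is divisible and consists of $G$-invariant elements. So it is zero.

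b) Let $x=\theta(w)$ be killed by $l^s$, where $w=\sum a_\alpha\otimes u_\alpha$. We may assume that the $a_\alpha$, the $u_\alpha$ and the relation $l^sx=0$ are defined over $k_0$. The map $\theta$ induces a $G$-equivariant map
\[\bar\theta:A\otimes(k^*/\mu)\to H/D_0,\]
whose source is a $\Q$-vector space. Since $G$ fixes the image $\bar w$ of $w$, it fixes the line $\Q\bar w$ pointwise. Now $\bar\theta(\Q\bar w)$ is a quotient of $\Q/l^s\Z$. Its $l$-primary part is thus a divisible subgroup of $(H\{l\}/D_0\{l\})^G$, and it contains the class of $x$. By Lemma \ref{lweight}, the image of this subgroup in
\[H^{i-1}_\et(X,\Q_l/\Z_l(n))/\lambda_0(D_0\{l\})\]
is zero. The lemma applies also for $l=p$, because $D_0\{p\}=0$.
\end{proof}

The product with $H^0(k,\Q_l/\Z_l(1))=\mu\{l\}$ defines a map
\[\tau:A\otimes\mu\{l\}\to H^{i-1}(X,\Q_l/\Z_l(n)).\]
Since $\delta$ is linear, up to sign, over integral motivic cohomology, we have
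\begin{equation}\label{eqtau}
\delta(\IM\tau)=D_0\{l\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3} a) and b)]
Let $l\ne p$. By \eqref{eqtau}, $\lambda_0(D_0\{l\})$ is the twist by $\Z_l(1)$ of the image of
\[A\otimes\Q_l/\Z_l\to H^{i-1}_\et(X,\Q_l/\Z_l(n-1)).\]
If $i<2n-1$, this image is zero by Proposition \ref{pkey} a) in weight $n-1$. If $i=2n-1$, then $A=CH^{n-1}(X)$ and the map is the cycle class map. In both cases, purity gives
\[\lambda_0(D_0\{l\})=N^{n-1}H^{i-1}_\et(X,\Q_l/\Z_l(n)).\]
By \eqref{eqtors}, Proposition \ref{pkey} b) and (B), $\lambda_0$ induces the surjection $\lambda$.

Suppose that $i\le n+2$ or $n\ge d$, and let $l$ be any prime. By (A), $\cl$ is injective in degree $i-1$. Hence $\delta$ is bijective in this degree and $\lambda_0$ is injective. Proposition \ref{pkey} b) then gives $D\{l\}=D_0\{l\}$. This proves (i) and (ii). For $l=p$ we get $D\{p\}=0$, so that
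\[H^i_\ind(X,\Z(n))\{p\}=H\{p\}\simeq H^{i-1}(X,\Q_p/\Z_p(n)),\]
and (iii) follows from \eqref{eqbl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $i=2n-1$. The assertions on $\lambda$ have just been proved. For $l\ne p$, \eqref{eqbl} gives an exact triangle on $X_\Zar$
\[\Q_l/\Z_l(n-1)\otimes_{\Z_l}\Z_l(1)\to\Q_l/\Z_l(n)\to\sH^n(\Q_l/\Z_l(n))[-n]\by{+1}\]
whose first map is the product with roots of unity. The motivic cohomology of $X$ with coefficients $\Q_l/\Z_l(n-1)$ is $CH^{n-1}(X)\otimes\Q_l/\Z_l$ in degree $2n-2$, and is zero in degree $2n-1$. Therefore
\[\Coker\tau\simeq H^{n-2}(X,\sH^n(\Q_l/\Z_l(n))).\]
This also holds for $l=p$: then $\tau=0$, and the complex \eqref{eqbl} is concentrated in degree $n$. Summing over $l$ and using \eqref{eqtau} and \eqref{eqtors}, we define $\beta$ as the composition of two surjections
\begin{equation}\label{eqbeta}
H^{n-2}(X,\sH^n(\Q/\Z(n)))\by{\delta}H_\tors/D_0\to H_\tors/D_\tors.
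\end{equation}
If $n\le 3$ or $n\ge d$, we saw above that $\delta$ is bijective and that $D_0=D_\tors$. So both maps are bijective.
\end{proof}

We can also describe $\Ker\beta$ for every $n$. The group $A\otimes k^*$ is divisible, and its torsion is the image of $A\otimes\mu$. The $\Tor$ sequence of $0\to\Ker\theta\to A\otimes k^*\to D\to 0$ with $\Q/\Z$ therefore gives $D_\tors/D_0\simeq(\Ker\theta)\otimes\Q/\Z$. From \eqref{eqbock} and \eqref{eqbeta} we get an exact sequence
\begin{equation}\label{eqker}
CH^n(X,2)\otimes\Q/\Z\to\Ker\beta\to(\Ker\theta)\otimes\Q/\Z\to 0.
\end{equation}
In particular, $\Ker\beta$ is divisible.

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorem \ref{t1}, (A) and (B), we have
\[CH^d_\ind(X,1)\{l\}\simeq H^{2d-2}_\et(X,\Q_l/\Z_l(d))/N^{d-1},\]
and a) follows by Poincar\'e duality.

For b), let $L$ be an ample divisor class. By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, $L^{d-2}$ maps $H^2_\et(X,\Q_l(1))$ isomorphically to $H^{2d-2}_\et(X,\Q_l(d-1))$, and maps the span of the divisors onto the span of the curves. Since $\lambda$ commutes with the product by $L$, the map
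\[L^{d-2}:CH^2_\ind(X,1)\{l\}\to CH^d_\ind(X,1)\{l\}\]
has finite kernel. It factors through $CH^n_\ind(X,1)\{l\}$, and its source contains $(\Q_l/\Z_l)^{b_2-\rho}$. The latter group is isomorphic to its quotient by any finite subgroup.
\end{proof}

\section{Products of relative classes}\label{s2}

Until the end of Section \ref{s4}, all fields have characteristic zero. We use the categories $DM_\cdh(-,\Z)$ with their six operations \cite[\S 5]{cd}. For a scheme $U$ of finite type over $k$ and a closed subset $Z$, with open complement $\kappa:U-Z\to U$, put
\[H^j(U,Z;\Z(q))=\Hom(\Z_U,\kappa_!\Z(q)[j]).\]
When $Z$ is empty, this is cdh motivic cohomology. It agrees with the usual motivic cohomology if $U$ is smooth, and it satisfies Mayer-Vietoris for closed covers. The relative groups are contravariant in the pair and fit in the usual long exact sequence.

The next lemma says that a product of classes with poles extends, provided that at each pole one of the factors vanishes.

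\begin{lemma}\label{lprod}
Let $X$ be a $k$-variety. For $0\le\alpha\le s$, let $Z_\alpha\subseteq U_\alpha\subseteq X$, with $Z_\alpha$ closed in $X$ and $U_\alpha$ open in $X$. Put $U=\bigcap U_\alpha$ and assume that
\[X=U\cup Z_0\cup\dots\cup Z_s.\]
Let $\xi_\alpha\in H^{j_\alpha}(U_\alpha,Z_\alpha;\Z(q_\alpha))$, $j=\sum j_\alpha$ and $q=\sum q_\alpha$. There is a class $\xi\in H^j(X,\Z(q))$ such that:\\
a) $\xi_{|U}$ is the product of the images of the $\xi_\alpha$ in $H^*(U,\Z(*))$;\\
b) if $u\in k^*$ and $\xi_0\cdot u=0$ in relative cohomology, then $\xi\cdot u=0$.
\end{lemma}

\begin{proof}
Let $\kappa_\alpha:U_\alpha-Z_\alpha\to U_\alpha$ and $\iota_\alpha:U_\alpha\to X$ be the inclusions. Put
\[\sF_\alpha=\iota_{\alpha*}\kappa_{\alpha!}\Z,\qquad \sF=\sF_0\otimes\dots\otimes\sF_s.\]
By adjunction, $\xi_\alpha$ is a morphism $\Z_X\to\sF_\alpha(q_\alpha)[j_\alpha]$.

Let $\omega:W\to X$ be the complement of $\bigcup Z_\alpha$. By hypothesis $W\subseteq U$, so $\omega^*\sF=\Z_W$. Since $Z_\alpha\subseteq U_\alpha$, the restriction of $\sF_\alpha$ to $Z_\alpha$ is zero, and hence so is that of $\sF$. By localisation, $\sF\simeq\omega_!\Z_W$. The counit thus gives a morphism $\sF\to\Z_X$, and we define $\xi$ as the composition
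\[\Z_X\xrightarrow{\ \xi_0\otimes\dots\otimes\xi_s\ }\sF(q)[j]\to\Z_X(q)[j].\]
Over $U$, the morphism $\sF\to\Z_X$ is the tensor product of the counits $\kappa_{\alpha!}\Z\to\Z$. Indeed, a morphism with source $\omega_!\Z_W$ is determined by its restriction to $W$. This gives a). For b), the morphism $\xi_0\otimes u$ is adjoint to $\xi_0\cdot u$, so it is zero, and $\xi\otimes u=0$ follows.
\end{proof}

We shall also use residues. Let $W$ be essentially smooth over a field, and let $W_0\subset W$ be a smooth divisor with equation $\pi$. The boundary map
\[\partial:H^j(W-W_0,\Z(q))\to H^{j-1}(W_0,\Z(q-1))\]
of the localisation sequence may be normalised so that
\begin{equation}\label{eqres}
\partial(\pi)=1,\qquad \partial(\eta\cdot\gamma)=\partial(\eta)\cdot\gamma_{|W_0}\quad\text{for }\gamma\in H^*(W,\Z(*)).
\end{equation}

\section{An open surface}\label{s3}

Let $u$ be an indeterminate and let $k_1$ be an algebraic closure of $\C(u)$. On $\P^1\times\P^1$ over $k_1$, consider the rational function
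\[h=\frac{(x-1)^2(y-1)(y-u)}{xy}.\]
It defines a pencil of curves of bidegree $(2,2)$, whose general member is smooth and irreducible. The use of the symbol $\{x,y\}$ on such a pencil is familiar, see \cite{dk}. Here we arrange for its tame symbols to be constant without being roots of unity.

Blow up once each of the four base points
\[(0,1),\quad(0,u),\quad(\infty,1),\quad(\infty,u).\]
At each of the other two, $(1,0)$ and $(1,\infty)$, the function $h$ is a unit times $s_1^2/s_2$ in local coordinates. Two successive blow-ups resolve it there: the first exceptional curve lies in the fibre over $0$, and the second is horizontal. We obtain a smooth projective surface $\bar V$ and a morphism $h:\bar V\to\P^1$. Its fibre over $\infty$ is the strict transform of the four lines bounding $\G_m^2$. Put
\[V=\bar V-h^{-1}(\infty),\qquad F=h^{-1}(0)_{\mathrm{red}}.\]
Then $V-\G_m^2$ is contained in the exceptional locus. The curve $F$ is a tree of five projective lines: the strict transform of $\{x=1\}$ meets those of $\{y=1\}$ and $\{y=u\}$, and two exceptional curves.

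Let $E$, $E'$ and $E''$ be the traces on $V$ of the exceptional curves over $(0,u)$, $(0,1)$ and $(\infty,u)$ respectively. Each is mapped isomorphically to $\A^1$ by $h$. Put
\[a_V=[E]-[E'']\in\Pic(V)=H^2(V,\Z(1)).\]

\begin{lemma}\label{lrel}
The class $a_V$ lifts to a class $\tilde a_V\in H^2(V,F;\Z(1))$ such that $\tilde a_V\cdot u=0$ in $H^3(V,F;\Z(2))$.
\end{lemma}

\begin{proof}
The tame symbol of $\{x,y\}$ is $u$ along $E$ and $u^{-1}$ along $E''$. Along any other curve in $V-\G_m^2$, one of $x$, $y$ restricts to the constant $1$, so the tame symbol is $1$. Hence $a_V\cdot u=0$ in $H^1(V,\sK_2)=H^3(V,\Z(2))$.

Since $F$ is a tree of projective lines, Mayer-Vietoris gives
\[H^j(F,\Z(q))\simeq H^j(k_1,\Z(q))\oplus H^{j-2}(k_1,\Z(q-1))^5.\]
In particular $H^2(F,\Z(1))=\Z^5$, by the degrees on the components. Each of $E$ and $E''$ meets the strict transform of $\{y=u\}$ transversally in one point, and misses the other components. So $a_V$ restricts to zero on $F$, and a lift $\tilde a_V$ exists.

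Also $H^2(F,\Z(2))=K_2(k_1)$, so $H^2(V,\Z(2))\to H^2(F,\Z(2))$ is surjective. Thus $H^3(V,F;\Z(2))$ injects into $H^3(V,\Z(2))$, and $\tilde a_V\cdot u=0$.
\end{proof}

For a complex variety $Y$, we abbreviate $Y_{k_1}\times_{k_1}V$ to $Y\times V$. The letter $u^{1/m}$ denotes an $m$-th root of $u$ in $k_1$.

\begin{prop}\label{popen}
Let $Y$ be a smooth complex variety, $z\in CH^2(Y)$ and $m\ge 1$. Suppose that
\[z\cdot a_V\cdot u^{1/m}=b\cdot\zeta\quad\text{in }H^7(Y\times V,\Z(4))\]
for some $b\in CH^3(Y\times V)$ and some root of unity $\zeta$. Then
\[z\in mCH^2(Y)+CH^2(Y)_\tors.\]
\end{prop}

\begin{proof}
We restrict to the open subset $S=\G_m^2\cup E\cup E'$ of $V$. On $S$ we have $a_V=[E]$, the function $x$ has divisor $E+E'$, and $y$ is a unit with $y_{|E}=u$ and $y_{|E'}=1$.

By localisation, homotopy invariance and the relation $[E']=-[E]$, we can write
\[b_{|Y\times S}=c_0+c_1\cdot[E],\qquad c_0\in CH^3(Y_{k_1}),\quad c_1\in CH^2(Y_{k_1}).\]
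Restricting the given relation to a point of $\G_m^2$ shows that $c_0\cdot\zeta=0$. Hence $\gamma\cdot[E]=0$, where
\[\gamma=z\cdot u^{1/m}-c_1\cdot\zeta\in H^5(Y_{k_1},\Z(3)).\]

The curves $E$ and $E'$ are disjoint affine lines, so there is an exact sequence
\[H^6(Y\times\G_m^2,\Z(4))\by{\partial}H^5(Y_{k_1},\Z(3))^2\to H^7(Y\times S,\Z(4)).\]
Thus $(\gamma,0)=\partial\eta$ for some $\eta$. We may write
\[\eta=\eta_0+y\cdot\eta_1+x\cdot\eta_2+x\cdot y\cdot c_2\]
with $\eta_0,\eta_1,\eta_2\in H^*(Y_{k_1},\Z(*))$ and $c_2\in CH^2(Y_{k_1})$. By \eqref{eqres}, $\partial\eta=(\eta_2+u\cdot c_2,\eta_2)$. So $\eta_2=0$, and
\begin{equation}\label{eqY}
z\cdot u^{1/m}=c_1\cdot\zeta+c_2\cdot u\quad\text{in }H^5(Y_{k_1},\Z(3)).
\end{equation}

The classes $c_1$, $c_2$ and the relation \eqref{eqY} are defined over a finite extension $K$ of $\C(u^{1/m})$. Let $R\subset K$ be a discrete valuation ring lying over $u=0$, and let $e>0$ be the valuation of $u^{1/m}$. The residue field of $R$ is $\C$. Extend $c_1$ and $c_2$ to $Y_R$ by taking closures, and let $\bar c_2\in CH^2(Y)$ be the restriction of $c_2$ to the closed fibre. Taking the residue of \eqref{eqY} gives $ez=me\bar c_2$. So $z-m\bar c_2$ is torsion.
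\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

We need a cycle which is not divisible modulo torsion, but which can be deformed to zero.

\begin{lemma}\label{lceresa}
There are a smooth projective complex fourfold $\sY$, a morphism $f:\sY\to\P^1$ and a class $z_\sY\in CH^2(\sY)$ with the following properties.\\
a) The fibre $Y_\infty=f^{-1}(\infty)_{\mathrm{red}}$ is smooth, and $z_\sY$ restricts to zero on it.\\
b) The morphism $f$ is smooth along a connected component $Y$ of $f^{-1}(0)$. For every prime $l$, there is a power $m$ of $l$ such that the restriction $z$ of $z_\sY$ to $Y$ is not in $mCH^2(Y)+CH^2(Y)_\tors$.
\end{lemma}

\begin{proof}
Let $C$ be a very general pointed complex curve of genus $3$. Let $Y$ be its Jacobian and $z=[C]-[-1]^*[C]$ its Ceresa cycle. In the proof of \cite[Th. 3.1]{totaro}, Totaro shows the following for each prime $l$. There is a power $m$ of $l$ such that the pull-backs of Ceresa cycles under isogenies $Y\to Y'$ give infinitely many classes in $CH^2(Y)/m$. Here each $Y'$, with its Ceresa class modulo $m$, is isomorphic as a scheme to $Y$ with the class $\pm z$. If $z$ were in $mCH^2(Y)+CH^2(Y)_\tors$, all these classes would lie in the image of $CH^2(Y)\{l\}/m$. This group is finite, because $CH^2(Y)\{l\}$ embeds in $H^3_\et(Y,\Q_l/\Z_l(2))$ \cite[\S 18]{ms}. So $z$ has the property stated in b).

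The moduli stack of pointed curves of genus $3$ is irreducible. Hence there is a smooth family of such curves over a smooth connected curve $T^0$, whose fibre at a point $t_0$ is $C$ and whose fibre at a point $t_\infty$ is hyperelliptic and pointed at a Weierstrass point. Let $J\to T^0$ be the relative Jacobian. The relative Ceresa cycle on $J$ restricts to $z$ over $t_0$. It restricts to zero over $t_\infty$, where the embedded curve is stable under $-1$.

Let $T$ be the smooth completion of $T^0$. Extend $J\to T^0$ to a morphism $\sY\to T$ with $\sY$ smooth and projective, and let $z_\sY$ be the closure of the relative Ceresa cycle. Finally, let $f$ be the pull-back of a regular function on the affine curve $T-\{t_\infty\}$ with a simple zero at $t_0$.
\end{proof}

Let $t$ be a new indeterminate and let $k$ be an algebraic closure of $k_1(t)$. As an abstract field, $k$ is isomorphic to $\C$.

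\begin{prop}\label{pmain}
For every $r\ge 0$, there are a smooth projective $k$-variety $X$ of dimension $r+5$ and a class $a\in H^{r+6}(X,\Z(r+3))$ such that:\\
a) $a\cdot u=0$ in $H^{r+7}(X,\Z(r+4))$;\\
b) if $m$ is as in Lemma \ref{lceresa} b), then $a\cdot u^{1/m}$ is not of the form $b\cdot\zeta$ with $\zeta$ a root of unity.
\end{prop}

\begin{proof}
\emph{The variety.} Let $\sY^0\subseteq f^{-1}(\A^1)$ be an open neighbourhood of $Y$ on which $f$ is smooth and has zero locus $Y$. Put $g(x)=(x-1)^2/x$. Over $k_1$, let
\[\sX\subset\sY^0\times V\times\G_m^r\times\A^1\]
be defined by the equation
\begin{equation}\label{eqX}
f=t\,h\,g(x_1)\cdots g(x_r),
\end{equation}
where $x_1,\dots,x_r$ are the coordinates on $\G_m^r$ and $t$ is the coordinate on $\A^1$. The projection $\sX\to V\times\G_m^r\times\A^1$ is a base change of $f_{|\sY^0}$, so it is smooth of relative dimension $3$. In particular $\sX$ is smooth over $\A^1$, and its fibre at $t=0$ is $Y\times V\times\G_m^r$.

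Let $X^0$ be the geometric generic fibre of $\sX\to\A^1$. It is smooth over $k$, of dimension $r+5$. The open subset where $h\prod g(x_\alpha)\ne 0$ is dense in $X^0$. This subset is flat over $\sY^0\times\G_m^r$ with irreducible generic fibre, since it is obtained from $h$ by a dominant base change. So $X^0$ is irreducible. By resolution of singularities, it has a smooth projective compactification $X$ on which the projections extend to morphisms
\[X\to\sY_k,\qquad X\to\bar V_k,\qquad x_\alpha:X\to\P^1.\]

\emph{The class.} We have morphisms from $X$ to $\P^1$
\[\phi_0=h,\qquad \phi_\alpha=g(x_\alpha)\quad(1\le\alpha\le r),\qquad \phi_{r+1}=1/f.\]
By \eqref{eqX}, their product is the nonzero constant $1/t$. So at a point where one of them is infinite, another one vanishes. Put $Z_\alpha=\phi_\alpha^{-1}(0)$ for all $\alpha$, and
\[U_\alpha=X-\phi_\alpha^{-1}(\infty)\quad(0\le\alpha\le r),\qquad U_{r+1}=X.\]
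The hypothesis of Lemma \ref{lprod} holds, and $X^0\subseteq\bigcap U_\alpha$. We choose the classes $\xi_\alpha$ as follows.
\begin{itemize}
\item The pair $(U_0,Z_0)$ maps to $(V,F)$. Let $\xi_0$ be the pull-back of $\tilde a_V$.
\item For $1\le\alpha\le r$, the pair $(U_\alpha,Z_\alpha)$ maps to $(\G_m,\{1\})$ by $x_\alpha$. The coordinate of $\G_m$ lifts to $H^1(\G_m,\{1\};\Z(1))$. Let $\xi_\alpha$ be the pull-back of a lift.
\item The pair $(X,Z_{r+1})$ maps to $(\sY,Y_\infty)$. By Lemma \ref{lceresa} a), $z_\sY$ lifts to $H^4(\sY,Y_\infty;\Z(2))$. Let $\xi_{r+1}$ be the pull-back of a lift.
\end{itemize}
Lemma \ref{lprod} yields a class $a\in H^{r+6}(X,\Z(r+3))$ with
\begin{equation}\label{eqa}
a_{|X^0}=x_1\cdots x_r\cdot z_\sY\cdot a_V,
\end{equation}
where the products are cup products. By Lemmas \ref{lrel} and \ref{lprod} b), we have $a\cdot u=0$.

\emph{The degeneration.} Suppose that $a\cdot u^{1/m}=b\cdot\zeta$. Restrict this relation to $X^0$. By \eqref{eqa}, there are a finite extension $K$ of $k_1(t)$ and a class $b_K$ on $\sX_K=\sX\times_{\A^1}\operatorname{Spec}K$ such that
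\begin{equation}\label{eqK}
x_1\cdots x_r\cdot z_\sY\cdot a_V\cdot u^{1/m}=b_K\cdot\zeta.
\end{equation}
Let $R\subset K$ be a discrete valuation ring lying over $t=0$, with uniformiser $\pi$. Its residue field is $k_1$. The scheme $\sX_R$ is smooth over $R$, with closed fibre $Y\times V\times\G_m^r$. Both $\zeta$ and the left hand side of \eqref{eqK} extend to $\sX_R$. Apply the map $\eta\mapsto\partial(\pi\cdot\eta)$ to \eqref{eqK}. By \eqref{eqres}, we get
\[x_1\cdots x_r\cdot z\cdot a_V\cdot u^{1/m}=\partial(\pi\cdot b_K)\cdot\zeta\]
on $Y\times V\times\G_m^r$. Taking residues successively along $x_1=0,\dots,x_r=0$ gives
\[z\cdot a_V\cdot u^{1/m}=b'\cdot\zeta\]
for some $b'\in CH^3(Y\times V)$. By Proposition \ref{popen}, $z$ lies in $mCH^2(Y)+CH^2(Y)_\tors$. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} c)]
In Proposition \ref{pmain}, the class $a\cdot u^{1/m}$ is decomposable and killed by $m$. So (ii) fails at every prime when $(i,n,d)=(r+7,r+4,r+5)$.

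In general, put $r=2n-1-i\ge 0$, $c=i-n-3\ge 0$ and $e=d-r-5$. Then $e\ge c$ because $d>n$, and $(i-2c,n-c)=(r+7,r+4)$. By the projective bundle formula, the map $\theta$ of $X$ in bidegree $(r+7,r+4)$ is a direct summand of the map $\theta$ of $X\times\P^e$ in bidegree $(i,n)$. So (ii) fails at every prime for the $d$-fold $X\times\P^e$.

For (i) we use \cite[Cor. 1.2]{az}. For a prime $l$ and integers $q\ge 1$ and $q+3\le n\le d-1$, it provides a smooth projective complex $d$-fold $X'$ such that the $l$-torsion of $CH^n(X',q)$ has infinite image in $CH^n(X',q)/l$. Take $q=2n-i$. Decomposable classes are divisible, so $H^i_\ind(X',\Z(n))$ has infinitely many elements of order $l$. The target of $\lambda$ has only finitely many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Theorem \ref{t3} c) with $i=2n-1$. We get a $d$-fold for which $(D_\tors/D_0)\{l\}\ne 0$ for all $l$. By \eqref{eqbeta} and \eqref{eqker}, $\Ker\beta$ is a divisible torsion group with nonzero $l$-primary part for all $l$. So it contains $\Q/\Z$.
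\end{proof}

\begin{rem}
For $(2,1)$-cycles, $\Ker\theta$ is uniquely divisible \cite[Prop. 2]{kahn}. In the examples above, $(\Ker\theta)\otimes\Q_l/\Z_l\ne 0$ for every $l$. By Proposition \ref{pkey} b), Bloch's map to \'etale cohomology cannot detect this.
\end{rem}

\section{Generalisations}\label{s5}

The field $k$ is again any algebraically closed field. Besides Lemma \ref{lweight}, the proofs of Proposition \ref{pkey}, \eqref{eqtors} and \eqref{eqtau} use only formal properties of the cohomology theory. These are functoriality, products, Bockstein sequences, commutation with filtered unions of base fields, and the multiplicative map $\cl$. Suppose that a theory has these properties and that $\cl$ is bijective in degree $i-1$ and weight $n$. Then $\lambda_0$ is bijective, and we obtain
\begin{equation}\label{eqgen}
(H/D)\{l\}\simeq\Coker\bigl(A\otimes\mu\{l\}\to H^{i-1}_\et(X,\Q_l/\Z_l(n))\bigr).
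\end{equation}

\begin{proof}[Proof of Theorem \ref{t4}]
a) \'Etale motivic cohomology commutes with filtered unions of base fields, since it does so with coefficients $\Q$ and $\Q/\Z$. For this theory $\cl$ is the identity. So \eqref{eqgen} holds with $i=2n-1$ and $A=H^{2n-2}_\et(X,\Z(n-1))$. For $l=p$ this is the assertion. For $l\ne p$, it remains to twist by $\Z_l(1)$ the Bockstein sequence
\[0\to A\otimes\Q_l/\Z_l\to H^{2n-2}_\et(X,\Q_l/\Z_l(n-1))\to\Br^{n-1}(X)\{l\}\to 0.\]

b) For $l\ne p$ and $j<2n$, Lemma \ref{lweight} holds for any proper $X$. Indeed, spread $X$ out to a proper scheme over a base on which its $j$-th cohomology sheaf is lisse. The Frobenius eigenvalues on $H^j_\et(X,\Q_l(n))$ have weights at most $j-2n<0$ \cite[3.3.4]{deligne}, so we still have $P(1)\ne 0$.

The motivic cohomology of \cite{em} is multiplicative and commutes with filtered unions of base fields. It satisfies
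\[H^2(X,\Z(1))=\Pic(X),\qquad H^2(X,\Z/l^s(2))\iso H^2_\et(X,\mu_{l^s}^{\otimes 2})\]
\cite[Th. 1.1]{em}, the comparison with \'etale cohomology being compatible with products and first Chern classes. So \eqref{eqgen} holds for $(i,n)=(3,2)$ with $A=\Pic(X)$. By the Kummer sequence, its right hand side is $H^2_\et(X,\G_m)\{l\}(1)$.
\end{proof}

\end{document}
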